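\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title{A short proof of M\'eroueh's bound for loose cycles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
M\'eroueh \cite{meroueh} showed that the Ramsey number of a 3-uniform loose cycle versus a clique satisfies $R(C_l^3,K_n^3)=O(n^{1+1/\lfloor (l+1)/2\rfloor})$ for each fixed $l\geq 3$. We give a short, self-contained proof of this theorem. The implied constant, which is doubly exponential in $l$ in the original argument, becomes $10l$, and a linear dependence on $l$ is best possible.

The same argument gives $R(C_l^r,K_n^r)\leq 8rl\,n^{1+1/\lfloor (l-1)/2\rfloor}$ for all $r,l\geq 3$.
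\end{abstract}

\section{Introduction}
\label{introduction}

The $r$-uniform loose cycle $C_l^r$ is obtained from a graph cycle of length $l$ by adding $r-2$ new vertices to each edge, different edges receiving disjoint sets of new vertices. The clique $K_n^r$ consists of all $r$-element subsets of a set of $n$ vertices. The Ramsey number $R(C_l^r,K_n^r)$ is the smallest $N$ for which every red/blue colouring of the edges of $K_N^r$ produces a red $C_l^r$ or a blue $K_n^r$.

For graphs, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs} proved that $R(C_l^2,K_n^2)=O(l\,n^{1+1/\lfloor (l-1)/2\rfloor})$, and polylogarithmic factors were later saved for fixed $l$ in \cite{clrz,lizang,sudakov}. Following \cite{meroueh}, we call $n^{1+1/\lfloor (l-1)/2\rfloor}$ the graph bound. The first results for $r\geq 3$ are due to Kostochka, Mubayi and Verstra\"ete.

\begin{theorem}[Kostochka, Mubayi and Verstra\"ete \cite{kmv}]
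Fix $r\geq 3$. Then $n^{3/2-o(1)}\leq R(C_3^r,K_n^r)=O(n^{3/2})$ and $R(C_5^r,K_n^r)=\Omega((n/\log n)^{5/4})$.
\end{theorem}

They conjectured that $R(C_3^r,K_n^r)=o(n^{3/2})$, which Basu, Dhawan and Methuku \cite{bdm} have recently proved, and that $R(C_5^r,K_n^r)=O(n^{5/4})$. Collier-Cartaino, Graber and Jiang \cite{cgj} established the graph bound, with a polylogarithmic saving, for all $r\geq 3$ and even $l$. M\'eroueh \cite{meroueh} established it for odd $l$, and lowered the exponent when $r=3$.

\begin{theorem}[M\'eroueh \cite{meroueh}]
\label{merouehtheorem}
For each $l\geq 3$ there is a constant $c_l$ with $R(C_l^3,K_n^3)\leq c_l\,n^{1+1/\lfloor (l+1)/2\rfloor}$. In particular $R(C_5^3,K_n^3)=O(n^{4/3})$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{merouehtheorem}, in the following explicit form.

\begin{theorem}
\label{maintheorem}
For all $l\geq 3$ and $n\geq 3$,
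$$R(C_l^3,K_n^3)\leq 10l\,n^{1+1/\lfloor (l+1)/2\rfloor}.$$
\end{theorem}

The proof in \cite{meroueh} studies the distance layers around a set called an extender. The paths leading to a layer may intersect in many ways. To control this, that proof passes to an auxiliary non-uniform hypergraph, splits it into linear hypergraphs, sorts paths into types and edges into classes, and uses two random colourings. We need none of these steps. We grow a single tree-like structure, which we call a frame, and unwanted intersections never arise.

The plan is that of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs}: independent sets expand in an extremal example, and a suitably ordered level of a tree carries no long increasing path. Colouring by the length of a longest increasing path is the Gallai--Roy argument, whose hypergraph form is due to Pluh\'ar \cite{pluhar} and is also used in \cite{meroueh}. Hypergraph trees are grown from matchings in \cite{cgj}, and our first frame is a variant of the extenders of \cite{meroueh}, which build on \cite{kmv}. Two ingredients appear to be new. The main one is Lemma \ref{independence}, which shows that deleting a few vertices destroys all the edges that meet the chosen part of a level more than once. The other is the orientation in Lemma \ref{existence}, which replaces the case analysis of light and heavy pairs.

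The argument also recovers the graph bound in every uniformity, for both parities of $l$ at once.

\begin{theorem}
\label{graphbound}
For all $r\geq 3$, $l\geq 3$ and $n\geq r$,
$$R(C_l^r,K_n^r)\leq 8rl\,n^{1+1/\lfloor (l-1)/2\rfloor}.$$
\end{theorem}

\section{Notation and Tools}

Throughout, $l\geq 3$ is an integer and $m=\lfloor (l-1)/2\rfloor$. Thus $m\geq 1$, $2m\leq l-1$ and $m+1=\lfloor (l+1)/2\rfloor$.

An $r$-graph is an $r$-uniform hypergraph, and we write $xyz$ for the edge $\{x,y,z\}$. A set of vertices of $H$ is \emph{independent} if it contains no edge, $\alpha(H)$ is the largest size of such a set, and $H[S]$ is the subhypergraph induced on $S$. The \emph{shadow} $\partial H$ of a 3-graph $H$ is the graph formed by the pairs which lie in an edge of $H$. We write $|\partial H|$ for the number of these pairs, and $d(xy)$ for the number of edges of $H$ containing the pair $xy$.

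A \emph{path} of length $t\geq 0$ from $x_0$ to $x_t$ in a 3-graph is a sequence $x_0w_1x_1\cdots w_tx_t$ of distinct vertices such that every $x_{i-1}w_ix_i$ is an edge. Its \emph{joints} are $x_0,\ldots,x_t$. Two paths from $a$ to $b$ which share no other vertex, and whose lengths sum to $l$, form a $C_l^3$.

We say that $H$ is \emph{$k$-extremal} if $|V(H)|=k\alpha(H)>0$ and $|S|\leq k\alpha(H[S])$ for every $S\subseteq V(H)$. Here $k$ need not be an integer. Our first lemma is the standard expansion property of such hypergraphs.

\begin{lemma}
\label{expansion}
Let $H$ be $k$-extremal and let $I\subseteq W\subseteq V(H)$. If every edge which meets $I$ also meets $W\setminus I$, then $|W|\geq k|I|$.
\end{lemma}

\begin{proof}
Let $N=|V(H)|$, and let $J$ be a largest independent subset of $V(H)\setminus W$. An edge inside $I\cup J$ would meet $I$ but not $W\setminus I$, so $I\cup J$ is independent. Hence $N/k\geq |I|+|J|\geq |I|+(N-|W|)/k$.
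\end{proof}

The next argument is also known; see \cite{kmvshadows} and \cite[Section 3]{meroueh}.

\begin{lemma}
\label{shadow}
If $H$ is a $C_l^3$-free 3-graph then $|E(H)|\leq 2l|\partial H|$.
\end{lemma}

\begin{proof}
Suppose not. As long as some pair lies in at least one but fewer than $2l$ of the remaining edges, delete those edges. No pair is used twice, so we end with a 3-graph $H'$ which still has an edge, and in which every pair of $\partial H'$ lies in at least $2l$ edges.

The graph $\partial H'$ contains a triangle. Any cycle in $\partial H'$ of length less than $l$ can be lengthened by one: take a pair $ab$ of the cycle and an edge $abc$ of $H'$ with $c$ off the cycle, and replace $ab$ by $ac$ and $cb$. So $\partial H'$ contains a cycle of length $l$. Extend its pairs in turn to edges of $H'$, each time with an unused vertex. This is possible since fewer than $2l$ vertices have been used, and it gives a $C_l^3$.
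\end{proof}

\section{Frames}

Consider the vertices at depth $j$ in a rooted plane tree, ordered from left to right. Any two are at distance between $2$ and $2j$, and if $x\leq x'\leq x''$ then the distance from $x$ to $x''$ is the larger of their two distances to $x'$. The following definition retains only these features.

\begin{definition}
\label{frame}
A \emph{frame of depth $j$} in a 3-graph $H$ is a pair $(X,Y)$ of disjoint sets of vertices with $X\neq\emptyset$, together with a total order on $X$ and integers $\lambda(x,x')$ for $x\leq x'$ in $X$, such that $\lambda(x,x)=0$ and
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{fpath}
if $x<x'$ then $2\leq\lambda(x,x')\leq 2j$, and there is a path of length $\lambda(x,x')$ from $x$ to $x'$ with all its other vertices in $Y$;
\item\label{fmax}
if $x\leq x'\leq x''$ then $\lambda(x,x'')=\max\{\lambda(x,x'),\lambda(x',x'')\}$;
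\item\label{fsize}
$|X\cup Y|\leq 4|X|$.
\end{enumerate}
We call $|X|$ the \emph{size} of the frame.
\end{definition}

We begin by finding a large frame of depth one.

\begin{lemma}
\label{existence}
Let $H$ be a $k$-extremal $C_l^3$-free 3-graph with $k\geq 2$. Then $H$ has a frame of depth $1$ and size at least $k^2/(80l)$.
\end{lemma}

\begin{proof}
Let $N=|V(H)|$. As in Spencer \cite{spencer}, keep each vertex independently with probability $2/k$, and then delete a vertex from each surviving edge. Taking expectations gives $N/k=\alpha(H)\geq 2N/k-8|E(H)|/k^3$, so $|E(H)|\geq k^2N/8$. By Lemma \ref{shadow}, $|\partial H|\geq k^2N/(16l)$.

For each pair in $\partial H$, choose a vertex $y$ which completes it to an edge, and orient the pair as $v\to x$ in such a way that $d(vy)\leq d(xy)$. Some vertex $v$ has a set $A$ of at least $k^2/(16l)$ out-neighbours. For $x\in A$, let $y_x$ be the vertex chosen for the pair $vx$, and pick an edge $xy_xz_x$, with $z_x\neq v$ if possible.

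Form a graph on $A$ by joining each $x$ to those of $y_x,z_x$ which lie in $A$. Any $s$ vertices span at most $2s$ edges, so every subgraph has a vertex of degree at most $4$, and the graph is $5$-colourable. Let $X$ be a largest colour class, so that $|X|\geq k^2/(80l)$, and let $Y=\{v\}\cup\{y_x,z_x:x\in X\}$. Then $X$ and $Y$ are disjoint and \ref{fsize} holds. Order $X$ arbitrarily and put $\lambda(x,x')=2$ for all $x<x'$, so that \ref{fmax} holds.

To check \ref{fpath}, let $x<x'$. If $y_x\neq y_{x'}$, take the path $x\,y_x\,v\,y_{x'}\,x'$. If $y_x=y_{x'}=y$, then $d(xy)\geq d(vy)\geq 2$. Hence $z_x\neq v$, and we take the path $x\,z_x\,y\,v\,x'$.
\end{proof}

\section{Growing a Frame}

We wish to add a level to a frame by attaching edges which each meet it in a single vertex. The obstacle is that many edges might have two vertices in $X$. The next lemma finds a large independent set $I\subseteq X$ and removes this obstacle at the same time.

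\begin{lemma}
\label{independence}
Let $(X,Y)$ be a frame of depth at most $m$ in a $C_l^3$-free 3-graph. Then there are sets of vertices $I\subseteq X$ and $B\supseteq X\cup Y$ such that
\begin{enumerate}
\item
$|I|\geq |X|/l$ and $|B|\leq 5l|I|$;
\item
every edge with at least two vertices in $I$ meets $B\setminus I$.
\end{enumerate}
In particular, $I$ is independent.
\end{lemma}

\begin{proof}
Call a path \emph{increasing} if it avoids $Y$, its joints lie in $X$, and those of its vertices which lie in $X$ appear in increasing order. We stress that the vertices other than the joints may lie outside $X$.

There is no increasing path of length $l-2$. Indeed, suppose that $x_0<\cdots<x_{l-2}$ are the joints of one, and choose $i$ to maximize $s=\lambda(x_{i-1},x_i)$. Since $2\leq s\leq 2m\leq l-1$, we have $1\leq l-s\leq l-2$. So some subpath of length $l-s$, say from $x_a$ to $x_b$, contains both $x_{i-1}$ and $x_i$. By \ref{fmax} we have $\lambda(x_a,x_b)=s$, and the path from $x_a$ to $x_b$ given by \ref{fpath} completes this subpath to a $C_l^3$, a contradiction.

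For each $x\in X$, let $P_x$ be a longest increasing path ending at $x$. Its length is one of $0,\ldots,l-3$, so there is a set $I\subseteq X$ with $|I|\geq |X|/l$ on which this length is constant. Let
$$B=X\cup Y\cup\bigcup_{x\in I}V(P_x).$$
Each $P_x$ has fewer than $l$ vertices outside $X$, so $|B|\leq 4|X|+l|I|\leq 5l|I|$.

Suppose that an edge $e$ has at least two vertices in $I$ and misses $B\setminus I$. Write $e=xwx'$, where $x$ is the least and $x'$ the greatest element of $e\cap I$. Then either $w\in I$ and $x<w<x'$, or $w\notin B$. The path $P_x$ lies in $B$ and contains no element of $X$ greater than $x$, so it contains neither $w$ nor $x'$. Thus $P_x\,w\,x'$ is an increasing path which ends at $x'$ and is longer than $P_{x'}$, a contradiction.
\end{proof}

The next level can now be chosen greedily.

\begin{lemma}
\label{growth}
Let $H$ be a $k$-extremal $C_l^3$-free 3-graph with $k\geq 10l$, and let $(X,Y)$ be a frame of depth $j\leq m$ in $H$. Then $H$ has a frame of depth $j+1$ and size at least $k|X|/(4l)$.
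\end{lemma}

\begin{proof}
Take $I$ and $B$ from Lemma \ref{independence}. Consider the edges $e$ for which $e\cap B$ is a single vertex of $I$, and let $M$ be a maximal family of these such that the sets $e\setminus B$ are pairwise disjoint. Let $W$ be the union of $B$ and the edges of $M$.

Suppose that an edge $e$ meets $I$ and misses $B\setminus I$. By Lemma \ref{independence}, $e\cap B$ is a single vertex of $I$, so $e$ meets $W\setminus B$ by the maximality of $M$. Thus every edge meeting $I$ meets $W\setminus I$, and Lemma \ref{expansion} gives $|W|\geq k|I|\geq 2|B|$. As $|W|=|B|+2|M|$, it follows that
\begin{equation}
\label{matchingsize}
|M|\geq \frac{|W|}{4}\geq\frac{k|I|}{4}\geq\frac{k|X|}{4l}.
\end{equation}

Form $X'$ by taking one vertex outside $B$ from each edge of $M$, and let $Y'=W\setminus X'$. By \eqref{matchingsize}, $X'$ has the required size and \ref{fsize} holds. For $u\in X'$, write the edge of $M$ containing $u$ as $u\,w_u\,\pi(u)$, where $\pi(u)\in I$. Order $X'$ so that $\pi$ is non-decreasing, and put
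$$\lambda'(u,u')=\lambda(\pi(u),\pi(u'))+2\qquad\text{for }u<u'.$$
These values lie between $2$ and $2j+2$, and $\lambda'$ inherits \ref{fmax} from $\lambda$. Finally, given $u<u'$, let $Q$ be a path of length $\lambda(\pi(u),\pi(u'))$ from $\pi(u)$ to $\pi(u')$ inside $X\cup Y\subseteq B$; this is a single vertex if $\pi(u)=\pi(u')$. The vertices $u,w_u,w_{u'},u'$ are distinct and lie outside $B$, so $u\,w_u\,Q\,w_{u'}\,u'$ is the path required by \ref{fpath}.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}
\label{maintheoremsection}

Let $G$ be a $C_l^3$-free 3-graph with at least one vertex. Choose a non-empty set $S\subseteq V(G)$ to maximize $k=|S|/\alpha(G[S])$, and let $H=G[S]$. Then $H$ is $k$-extremal and $|V(G)|\leq k\alpha(G)$. We claim that
\begin{equation}
\label{mainbound}
\alpha(H)\geq\left(\frac{k}{10l}\right)^{m+1}.
\end{equation}
This is trivial if $k<10l$. Otherwise, take the frame of Lemma \ref{existence} and apply Lemma \ref{growth} $m-1$ times to reach a frame of depth $m$. Lemma \ref{independence} then gives
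$$\alpha(H)\geq\frac{1}{l}\cdot\frac{k^2}{80l}\left(\frac{k}{4l}\right)^{m-1}=\frac15\left(\frac{k}{4l}\right)^{m+1},$$
and \eqref{mainbound} follows because $(10/4)^{m+1}\geq 5$.

Since $\alpha(H)\leq\alpha(G)$, we obtain $|V(G)|\leq k\alpha(G)\leq 10l\,\alpha(G)^{1+1/(m+1)}$. Apply this to the red edges of a colouring with no red $C_l^3$ and no blue $K_n^3$. Then $\alpha(G)\leq n-1$, so
$$R(C_l^3,K_n^3)\leq 10l(n-1)^{1+1/(m+1)}+1\leq 10l\,n^{1+1/(m+1)},$$
as required. \qed

\section{Proof of Theorem \ref{graphbound}}

We repeat the argument for $r$-graphs, omitting Lemmas \ref{shadow} and \ref{existence}. Lemma \ref{expansion} needs no change. In the definition of a path, each $w_i$ now stands for a block of $r-2$ vertices, listed in any order, and we replace \ref{fsize} by $|X\cup Y|\leq 2r|X|$.

In the proof of Lemma \ref{independence}, each vertex of the block $w$ either lies in $I$ between $x$ and $x'$ or lies outside $B$. We list those in $I$ in increasing order, and reach the same contradiction. Each $P_x$ has fewer than $rl$ vertices outside $X$, so the lemma holds with $|B|\leq 2r|X|+rl|I|\leq 3rl|I|$.

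In Lemma \ref{growth} we assume $k\geq 6rl$, so that again $|W|\geq k|I|\geq 2|B|$. Now $|W|=|B|+(r-1)|M|$, and \eqref{matchingsize} becomes $|M|\geq |W|/(2r)\geq k|X|/(2rl)$. The rest of the proof is unchanged, with each $w_u$ a block, and gives a frame of depth $j+1$ and size at least $k|X|/(2rl)$.

Given a $C_l^r$-free $r$-graph $G$, choose $H$ and $k$ as in Section \ref{maintheoremsection}. For any vertex $v$ of $H$, the pair $(\{v\},\emptyset)$ is a frame of depth $0$. If $k\geq 6rl$, we grow it $m$ times and obtain
$$\alpha(H)\geq\frac1l\left(\frac{k}{2rl}\right)^m\geq\left(\frac{k}{8rl}\right)^m,$$
since $l\leq 2m+2\leq 4^m$. If $k<6rl$ then $\alpha(H)\geq (k/(8rl))^m$ holds trivially. Hence $|V(G)|\leq 8rl\,\alpha(G)^{1+1/m}$, and the theorem follows as before. \qed

\section{Further Remarks}

The disjoint union of $\lfloor (n-1)/2\rfloor$ copies of $K_{2l-1}^3$ has no $C_l^3$ and no independent set of size $n$, so $R(C_l^3,K_n^3)>(2l-1)\lfloor (n-1)/2\rfloor$. The factor $10l$ in Theorem \ref{maintheorem} therefore cannot be replaced by $o(l)$. Together the two bounds give $R(C_l^3,K_n^3)=\Theta(ln)$, with absolute implied constants, whenever $l,n\geq 3$ and $l\geq\log_2 n$.

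The whole gain over the graph bound comes from Lemma \ref{existence}: the first level has size of order $k^2$, while each later level gains only a factor of order $k$. This lemma is also the only step that needs $r=3$. A gain of order $k^2$ at the second level would give the bound $R(C_5^3,K_n^3)=O(n^{5/4})$ conjectured in \cite{kmv}, but Lemma \ref{expansion} does not supply it.

\end{document}
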